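# Limit shapes for lattice growth by division and pushing

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study clusters on $\mathbb Z^d$ in which a uniformly chosen cell divides and pushes other cells towards a vacant site. When the push follows a random straight line, we prove that the rescaled cluster converges almost surely. The limit is a ball if the reflections in the pushing directions generate a group whose closure is transitive on the sphere, and it is random otherwise. When the push aims at the nearest vacant site, the limit is the ball of the norm that measures distances.

## 1 Introduction

### 1.1 Historical background and motivation

In Eden's growth model only the cells on the boundary reproduce, and Richardson [13] proved that the cluster has a deterministic limit shape. In a growing tissue the cells of the bulk divide as well. Lattice simulations make room for a daughter cell by shifting a chain of cells towards a vacant site, a move called pushing or budging. If the cells are unlabelled, a particle is born at a uniform site of the cluster, follows some path, and settles on the first vacant site. Three kinds of path have been considered.

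The first is a simple random walk. Benjamini, Duminil-Copin, Kozma and Lucas [1] proved that the limit shape is then a Euclidean ball. They used harmonic functions and the abelian property to compare the process with internal diffusion-limited aggregation, whose shape was found by Lawler, Bramson and Griffeath [10].

The second is a straight line with a random direction. Ferreira and Alves [8] proposed it as a lattice rule free of anisotropy. Their simulations, and those of Yates and Baker [15], show circular clusters. Variants with lattice directions are used to simulate tumours [4].

The third is a shortest route to a vacant site, which also has several variants in tumour modelling [2, 14]. The survey [5] recommends it because it is seen to produce discs and balls.

To our knowledge, no shape theorem has been proved for the last two rules. There are no harmonic functions to work with, and the speed of the boundary depends on the whole cluster, so the usual subadditive argument does not apply.

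We treat both rules, and we determine when straight pushing gives a round cluster. For example, pushing towards one of the 26 neighbours in $\mathbb Z^3$ gives an exact Euclidean ball. Pushing towards one of the 8 neighbours in $\mathbb Z^2$ gives a random shape.

The reason is that, after rescaling, straight pushing moves each chord of the cluster towards a centred position, much as in Brock's continuous Steiner symmetrization [3]. Our result may be compared with Klain's theorem [9] on symmetrizations in finitely many directions. Controlling a lattice aggregate through one of its moments is an idea used by Levine and Peres [11] for the rotor-router model.

### 1.2 Definition of the models and statement of the main theorems

Let $d\ge2$ and $Q=[-\frac12,\frac12)^d$. The *cell* of a site $x$ is $x+Q$, and $\hat A=A+Q$ for $A\subset\mathbb Z^d$. Both models start from $A_1=\{0\}$ and add one site at each step. We write $|E|$ for the volume of a set and put
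$$r_n=n^{1/d},\qquad K_n=\hat A_n/r_n,$$
so that $|K_n|=1$.

**Straight pushing.** Let $\mu$ be a symmetric probability measure with compact support $V\subset\mathbb R^d\setminus\{0\}$. Given $A_n$, choose $X$ uniformly in $\hat A_n$ and, independently, $v$ with law $\mu$. Add the site whose cell contains the first of the points $X+v,X+2v,\dots$ outside $\hat A_n$. If $V\subset\mathbb Z^d$, this is pushing along lattice lines.

Fix a Euclidean norm $|\cdot|$, not necessarily the usual one, and write $\theta=v/|v|$. We make two assumptions.

- **(A1)** $\int(x\cdot\theta)\,\theta\,\mu(dv)=x/d$ for all $x$.
- **(A2)** The set $W$ of those $w\in\mathbb Z^d$ with $\int|(Q+v)\cap(Q+w)|\,\mu(dv)>0$ generates $\mathbb Z^d$.

Let $G$ be the closed group generated by the reflections in the hyperplanes $v^\perp$, $v\in V$. Let $\mathcal K$ be the family of sets of volume one that are Steiner symmetric in every direction $v\in V$. This means that, up to null sets, almost every line parallel to $v$ meets the set in an interval centred on $v^\perp$. We give $\mathcal K$ the metric $|K\triangle K'|$, and we put $\rho_n=\sup_{x\in K_n}|x|$.

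**Theorem 1.1.** *There is a random bounded open set $K\in\mathcal K$ such that, almost surely,*

1. *$|K_n\triangle K|\to0$ and $\sup_n\rho_n<\infty$;*
2. *every compact subset of $K$ is contained in $K_n$ for all large $n$.*

*The support of the law of $K$ is the whole of $\mathcal K$. If $G$ is transitive on the unit sphere, then $K$ is the centred ball of volume one. Otherwise $K$ is not deterministic.*

**Theorem 1.2.** *Suppose that $V$ is not contained in the union of two linear hyperplanes, or that $d=2$ and $\mu$ is uniform on $\{\pm e_1,\pm e_2\}$. Then almost surely $K_n\to\overline K$ in Hausdorff distance.*

**Pushing to the nearest vacancy.** Let $\|\cdot\|$ be any norm, scaled so that its unit ball $\mathbb B$ has volume one. Given $A_n$, choose $x$ uniformly in $A_n$ and add a vacant site $y$ minimizing $\|y-x\|$. Ties may be broken by any adapted rule.

**Theorem 1.3.** *For this model there is a constant $C$ such that, almost surely, for all large $n$,*
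$$\big(1-Cn^{-1/(8d^2)}\big)r_n\mathbb B\cap\mathbb Z^d\subseteq A_n\subseteq\big(1+Cn^{-1/(8d^2)}\big)r_n\mathbb B.$$

**Remarks.** Assumption (A1) holds for the usual norm if $\mu$ has the symmetries of the cube. It holds for some Euclidean norm whenever $\mu(L)<\dim L/d$ for every proper nonzero subspace $L$ [6], and the ball of Theorem 1.1 is then an ellipsoid. By a theorem of Eaton and Perlman [7], $G=O(d)$ as soon as $G$ is infinite and irreducible. Here are the main examples.

- If $\mu$ is uniform on the unit sphere, the cluster converges to a ball in Hausdorff distance. This is the rule of Ferreira and Alves, with the particle released from a uniform point of its cell. We do not treat release from the exact centre.
- Let $\mu$ be uniform on $\{-1,0,1\}^d\setminus\{0\}$. A hyperplane contains at most a third of $\{-1,0,1\}^d$, so Theorem 1.2 applies. For $d=2$ the group $G$ is finite and the limit is random. For $d\ge3$ it contains the signed permutations and a rotation of angle $\arccos(-1/3)$, which has infinite order. The limit is then a ball.
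- If $\mu$ is uniform on $\{\pm e_i\}$, then $\mathcal K$ contains crosses, so $K$ is non-convex with positive probability. For $d\ge3$ we do not prove Hausdorff convergence in this example. We show in Section 4.4 that it could fail only along the coordinate hyperplanes.

### 1.3 Structure of the paper

Section 2 contains four lemmas, the first of which computes the drift of $\int_{K_n}F$. In Section 3 we show that a nearly full ball is soon filled, and that symmetric barriers contain the cluster. Theorems 1.1 and 1.2 are proved in Section 4. Section 5 proves Theorem 1.3 and is independent of the rest.

**Further notation.** The natural filtration is $(\mathcal F_n)$. We write $B(z,R)$ for a Euclidean ball and $B(R)=B(0,R)$. The constants $c,C$ may depend on the model and on the parameters fixed in a statement, but never on a time or an iteration index. Note that $c\le\rho_n\le Cn/r_n$ for straight pushing.

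## 2 Drift and compactness lemmas

Fix $n$ and $v\in V$, and let $u=v/r_n$. The *run* of $x\in K_n$ is the maximal string $x_1,\dots,x_\ell$ of consecutive points of the progression $x+\mathbb Zu$ that contains $x$ and lies in $K_n$. Its *segment* is $[a,b]$, where $a=x_1-u/2$ and $b=x_\ell+u/2$. Its *offset* is $m=(a+b)\cdot\theta/2$.

Translations preserve volume, so a uniform point of $K_n$ is uniform on its run, conditionally on that run. We may therefore integrate over $K_n$ by first averaging over each run. Define
$$\Phi_n(F)=\int_{K_n}F,\qquad S_n=\int\!\!\int_{K_n}m^2\,dx\,\mu(dv),\qquad D_n(F)=\int\!\!\int_{K_n}m\,\frac{F(b)-F(a)}{|b-a|}\,dx\,\mu(dv).$$
Let $F^*(x)$ be the supremum of $|\nabla F|+|\nabla^2F|$ on $B(x,C_0/r_n)$, where $C_0$ is a large constant.

**Lemma 2.1.** *For $F\in C^2(\mathbb R^d)$,*
$$(n+1)\,\mathbb E\big[\Phi_{n+1}(F)-\Phi_n(F)\mid\mathcal F_n\big]=-D_n(F)+O\big(\rho_nr_n^{-1}\Phi_n(F^*)\big).$$

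*Proof.* Put $\lambda=r_n/r_{n+1}$, and let $Q'$ be the new cell divided by $r_n$. Since $K_{n+1}=\lambda(K_n\cup Q')$,
$$(n+1)\big(\Phi_{n+1}(F)-\Phi_n(F)\big)=n\int_{K_n}\big(F(\lambda x)-F(x)\big)dx-\Phi_n(F)+n\int_{Q'}F(\lambda x)\,dx.\tag{2.1}$$
We have $1-\lambda=1/(dn)+O(n^{-2})$ and $\rho_n/n\le C/r_n$. By Taylor's formula, the first term is $-\Phi_n(x\cdot\nabla F)/d$ up to the allowed error.

The set $\lambda Q'$ lies within $C/r_n$ of the endpoint $b$ associated with $X/r_n$. Integrating $\nabla^2F$ along the segment shows that, on this neighbourhood of $b$, $|\nabla F|$ is at most $C\rho_n$ times the mean of $F^*$ over the run. In expectation we may thus replace the last term of (2.1) by $F(b)$, and then by $(F(a)+F(b))/2$ because $\mu$ is symmetric. Now
$$\frac{F(a)+F(b)}2+m\,\frac{F(b)-F(a)}{|b-a|}=\frac{(b\cdot\theta)F(b)-(a\cdot\theta)F(a)}{|b-a|}.\tag{2.2}$$
The right side is the mean over $[a,b]$ of $F+(x\cdot\theta)\partial_\theta F$. This function has gradient at most $C\rho_nF^*$, so we may use its mean over the run instead. Integrate in $x$ and $v$, and apply (A1). Up to the allowed error, the last term of (2.1) has expectation
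$$\Phi_n(F)+\Phi_n(x\cdot\nabla F)/d-D_n(F).\qquad\square$$

Call $F\in C^2$ *admissible* if it is $G$-invariant and $(x\cdot\theta)\partial_\theta F(x)\ge0$ for all $x$ and all $v\in V$. By (A1) we then have $x\cdot\nabla F\ge0$, so $F$ is minimal at $0$.

**Lemma 2.2.**

1. *If $F$ is admissible, the integrand of $D_n(F)$ is nonnegative.*
2. *We have $D_n(|x|^2)=2S_n$, and $|D_n(F)|\le\|\nabla^2F\|_\infty S_n$ for every $G$-invariant $F\in C^2$.*
3. *Let $L\in\mathcal K$, and let $\varphi$ be a smooth, compactly supported probability density that is a nonincreasing function of $|x|$. Then $1-\mathbf 1_L*\varphi$ is admissible.*

*Proof.* On a line parallel to $v$, a $G$-invariant function is an even function of $s=x\cdot\theta$. Its derivative in $s$ is therefore at most $\|\nabla^2F\|_\infty|s|$ in absolute value. The first two claims follow from $(b\cdot\theta)^2-(a\cdot\theta)^2=2m|b-a|$.

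For the third, the convolution of two even functions on $\mathbb R$ that are nonincreasing in $|s|$ is again of this kind, since both are mixtures of indicators of centred intervals. Apply this to pairs of lines parallel to $v$ and integrate. $\square$

For $E\subset\mathbb R^d$, let $\pi_v(E)$ be the volume of the set of $x$ with $0\le x\cdot v<|v|^2$ such that $x+\mathbb Zv$ meets $E$. If each such progression has at least $L$ points in a set $H$, then $|H|\ge L\pi_v(E)$.

**Lemma 2.3.** *Let $\gamma>0$, and let $v_1,\dots,v_d\in V$ satisfy $|\det(v_1,\dots,v_d)|\ge\gamma$. If $H$ is a finite union of cells and $E\subseteq H$ is measurable, then*
$$|E|\le C|H|^{1/d}\sum_i\pi_{v_i}(E).$$

*Proof.* A coset of the lattice $\sum_i\mathbb Zv_i$ has at most $C$ points in a cell, so it has $q\le C|H|$ points in $E$. Let $q_i$ be the number of its progressions of step $v_i$ that meet $E$. The Loomis–Whitney inequality [12] states that $q^{d-1}\le\prod_iq_i$. Hence $q\le(C|H|)^{1/d}\sum_iq_i$. Integrate over a fundamental domain of the lattice. $\square$

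For $v\in V$ and $0<|t|\le1$, put $T_{v,t}x=x-(1-t)(x\cdot\theta)\theta$. By Fubini's theorem, a set $L$ of volume one belongs to $\mathcal K$ if and only if $T_{v,t}L\subseteq L$ up to a null set for all these maps.

**Lemma 2.4.** *Fix $\rho$. Along any sequence of configurations with $n\to\infty$, $\rho_n\le\rho$ and $S_n\to0$, some subsequence of $K_n$ converges in volume to an element of $\mathcal K$.*

*Proof.* Pass to a subsequence along which $\int_{K_n}m^2\,dx\to0$ for all $v$ in a set $V_0$ of full measure. Fix $v\in V_0$ and $h>0$.

Outside a set of volume $Ch+o(1)$, the points of $K_n$ satisfy $|m|\le h$ and $|x\cdot\theta|>2h$. The segment of such a point crosses $v^\perp$, so each progression carries at most one run containing such points. A run has at most $j$ points $x$ with $x+jv/r_n\notin K_n$, and the progressions meeting $B(\rho)$ have measure at most $C/r_n$. Therefore
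$$\max_{|j|\le hr_n}|K_n\triangle(K_n+jv/r_n)|\le Ch+o(1).\tag{2.3}$$
In particular $|\hat A_n\setminus(\hat A_n-v)|=o(n)$.

Given $w\in W$, choose $v\in V_0$ such that $Q+v$ and $Q+w$ overlap in positive volume. We obtain $\#(A_n\setminus(A_n-w))=o(n)$. By (A2) this extends to every $w\in\mathbb Z^d$. Thus, for each fixed $R$,
$$\big|\{x:B(x,R/r_n)\text{ meets both }K_n\text{ and its complement}\}\big|\to0.\tag{2.4}$$

By (A1), $V_0$ contains a basis $v_1,\dots,v_d$. Every $z\in B(ch)$ is within $C/r_n$ of some $\sum_ij_iv_i/r_n$ with $|j_i|\le hr_n$. So (2.3) and (2.4) give
$$\sup_{|z|\le ch}|K_n\triangle(K_n+z)|\le Ch+o(1).$$
By the Kolmogorov–Riesz criterion, a subsequence converges to a set $L$ of volume one.

Finally, fix $v\in V_0$ and $0<|t|<1$. If $x\in K_n$ satisfies $|m|\le h$ and $(1-|t|)|x\cdot\theta|\ge2h$, then $T_{v,t}x\in[a,b]$, so $T_{v,t}x$ is within $C/r_n$ of $K_n$. Use (2.4), and let $n\to\infty$ and then $h\to0$. This gives $T_{v,t}L\subseteq L$ up to a null set. The inclusion extends by continuity to all $v\in V$ and to $t=\pm1$. $\square$

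## 3 Stability of symmetric shapes

Both parts of this section use an iteration of De Giorgi type, with the gain supplied by Lemma 2.3.

### 3.1 Inner stability

**Lemma 3.1.** *Let $z\in\mathbb R^d$ and $R,\varepsilon\in(0,1)$. There is $\eta>0$ such that, for all large $M$, on the event $|B(z,2R)\setminus K_M|\le\eta$,*
$$\mathbb P\big(r_MB(z,R)\subseteq\hat A_{\lfloor(1+\varepsilon)M\rfloor}\mid\mathcal F_M\big)\ge1-M^{-2}.$$

*Proof.* Write $r=r_M$ and define
$$\delta_k=2^{-k-3}\min(R,\varepsilon),\qquad R_k=\tfrac32R-2\sum_{i<k}\delta_i,\qquad M_k=M+\sum_{i<k}\lceil\delta_iM\rceil,\qquad\eta_k=\eta^{(1+1/d)^k}.$$
We only use $k$ up to the first index with $\eta_kM<1$, which is $O(\log\log M)$. For such $k$ we have $\delta_k\ge(\log M)^{-C}$, $R_k\ge R$ and $M_k\le(1+\varepsilon)M$.

Let $H_k(n)$ be the union of the cells that are vacant at time $n$ and meet $rB(z,R_k)$. Then $|H_0(M_0)|\le\eta_0M$. It suffices to prove that, given $|H_k(M_k)|\le\eta_kM$, the bound $|H_{k+1}(M_{k+1})|\le\eta_{k+1}M$ fails with probability at most $\exp(-M^{1/(2d)})$.

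Put $\eta'=\max(\eta_{k+1},1/M)$. Consider a time $M_k\le n<M_{k+1}$ at which $H=H_{k+1}(n)$ has volume at least $\eta'M$. For a small constant $c$, the set
$$E_v=\bigcup_{1\le j\le c\delta_kr}(H-jv)$$
lies in $rB(z,R_k)$, and its volume is at least $\lfloor c\delta_kr\rfloor\pi_v(H)$. By (A1), $d$ independent samples from $\mu$ form a basis with positive probability. Lemma 2.3 therefore gives $\int\pi_v(H)\,\mu(dv)\ge c|H|^{1-1/d}$.

If $X\in E_v$, the particle stops between $X$ and $H$. By convexity of the ball, it fills a cell of $H_k(n)$. The vacant part of $E_v$ has volume at most $\eta_kM$. So the next step fills a cell of $H_k(n)$ with conditional probability at least
$$c\delta_k(\eta')^{1-1/d}-\eta_k.$$
We have $(\eta')^{1-1/d}\ge\eta_k^{1-1/d^2}$, and $\sup_k\eta_k^{1/d^2}/\delta_k^2\to0$ as $\eta\to0$. For small $\eta$, this probability is therefore at least $p_k=c'\delta_k(\eta')^{1-1/d}$, where
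$$p_k\delta_kM\ge\max\big(2\eta_kM,\ c'\delta_k^2M^{1/d}\big).$$

If the desired bound fails, then $|H_{k+1}(n)|\ge\eta'M$ during the whole interval, while at most $\eta_kM$ steps fill a cell of $H_k$. By Chernoff's inequality this has probability at most $\exp(-p_k\delta_kM/8)$. $\square$

### 3.2 Barriers and outer stability

**Lemma 3.2.** *Fix $\Lambda$, let $M$ be large, and condition on $\mathcal F_M$. Let $\rho\ge\rho_M$, and let $N$ be admissible with $\rho|\nabla N|+\rho^2|\nabla^2N|\le\Lambda$ on $B(3\rho)$. Let $\tau$ be the first time $n\ge M$ with $\rho_n>2\rho$. With probability at least $1-1/M$,*
$$\sup_{K_n}N\le\sup_{K_M}N+M^{-1/(5d)}\qquad\text{for all }M\le n\le\min(2M,\tau).$$
*The threshold for $M$ does not depend on $\rho$ or $N$.*

*Proof.* Let $p=M^{1/(4d)}$ and $F=\exp(p(N-\sup_{K_M}N))$, which is admissible. In $B(3\rho)$, $F$ varies by a bounded factor over distances $C/r_M$. Hence $\rho_nF^*\le Cp^2F$ on $K_n$ for $n<\tau$.

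Since $p^2\le r_n$, Lemmas 2.1 and 2.2 give $\mathbb E[\Phi_{n+1}(F)\mid\mathcal F_n]\le(1+C/M)\Phi_n(F)$ before $\tau$. Also $\Phi_M(F)\le1$. By the maximal inequality, with probability at least $1-1/M$ we have $\Phi_n(F)\le CM$ at all the times considered.

Each cell of $K_n$ has volume at least $1/(2M)$, so $\sup_{K_n}F\le CM^2$. Take logarithms. $\square$

**Corollary 3.3.** *For large $M$,*
$$\mathbb P\Big(\sup_{n\ge M}\rho_n\le2\rho_M\ \Big|\ \mathcal F_M\Big)\ge1-2/M.$$
*In particular $\sup_n\rho_n<\infty$ almost surely. Moreover, for each admissible $N$, almost surely*
$$\limsup_n\,\sup_{K_n}N\le\liminf_j\,\sup_{K_{2^j}}N.$$

*Proof.* Apply Lemma 3.2 with $\rho=\rho_M$ and $N=|x|^2/\rho^2$. Its conclusion forces $\tau>2M$ and $\rho_n^2\le(1+M^{-1/(5d)})\rho_M^2$ for $M\le n\le2M$. Repeating this at times $2M,4M,\dots$ proves the first claim.

For the last claim, work on $\{\sup_n\rho_n\le\rho\}$ with $\rho$ fixed. Apply Lemma 3.2 at the times $2^j$, and use the Borel–Cantelli lemma. The errors $2^{-j/(5d)}$ are summable. $\square$

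The next proposition removes protrusions of small volume. Call $x$ *transversal* if $V\setminus x^\perp$ spans $\mathbb R^d$.

**Proposition 3.4.** *Fix $\rho,\kappa>0$ and $\beta\in\mathbb R$. Let $N$ be admissible, with $(x\cdot\theta)\partial_\theta N\ge\kappa(x\cdot\theta)^2$ on $B(2\rho)$ for all $v\in V$. Suppose that every $x\in\overline B(2\rho)$ with $N(x)\ge\beta$ is transversal. Then $\limsup_n\sup_{K_n}N\le\beta$ almost surely on the event*
$$\Omega=\Big\{\sup_n\rho_n\le\rho\ \text{ and }\ |K_n\cap\{N>\beta\}|\to0\Big\}.$$

*Proof.* We move a barrier slowly inwards and bound the mass that it leaves behind.

By compactness there is $\gamma>0$ with the following property. For every $x\in\overline B(2\rho)$ with $N(x)\ge\beta$, independent samples $v_1,\dots,v_d$ from $\mu$ satisfy
$$|\det(v_1,\dots,v_d)|\ge\gamma\quad\text{and}\quad\min_i|x\cdot\theta_i|\ge2\gamma\tag{3.1}$$
with probability at least $\gamma$. Put $\sigma=\kappa\gamma^3/(4d)$.

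We work on the time interval $[M,M']$, where $M'=2^JM$, and we set $\beta_n=\beta+\sigma\log(M'/n)$. The constant $J$ is chosen so that $\beta_M>\sup_{B(2\rho)}N$. Fix $\varepsilon,\eta\in(0,1)$, and let
$$h_k=2\varepsilon-2^{-k}\varepsilon,\qquad\delta_k=(h_{k+1}-h_k)/3,\qquad\eta_k=\eta^{(1+1/(2d))^k}.$$
We only use $k$ up to the first index with $\eta_k<1/M'$. Thus $\delta_k$ is at least a negative power of $\log M$.

Let $H_k(n)$ be the union of the cells of $K_n$ that meet $\{N>\beta_n+h_k\}$, and let $y_k(n)$ be its volume. With $\psi(t)=\max(t,0)^3$, put
$$F_n=\psi(N-\beta_n-h_k-\delta_k),\qquad Z_n=\Phi_n(F_n).$$
The functions $F_n$ are admissible. For large $M$, we have $y_{k+1}(n)\le Z_n/\delta_k^3$ whenever $\rho_n\le\rho$.

*Step 1: the drift of $Z_n$.* Assume that $\rho_n\le\rho$. Write $H=H_k(n)$, $y=y_k(n)$ and $f=\psi'(N-\beta_{n+1}-h_k-\delta_k)$.

On $K_n$, the function $F_{n+1}^*$ is bounded and vanishes outside $H$. Also $F_{n+1}-F_n\le\sigma f/n$, by convexity of $\psi$. Either $y=0$ or $y\ge1/n$, so $y/r_n\le y^{1+1/d}$. Lemma 2.1 now gives
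$$(n+1)\,\mathbb E[Z_{n+1}-Z_n\mid\mathcal F_n]\le2\sigma\Phi_n(f)-D_n(F_{n+1})+Cy^{1+1/d}.\tag{3.2}$$
We claim that
$$D_n(F_{n+1})\ge2\sigma\Phi_n(f)-Cy^{1+1/d}/\delta_k.\tag{3.3}$$

Call a run *lateral* if its segment stays at distance at least $\gamma$ from $v^\perp$. On such a segment $m\,\partial_\theta N\ge\kappa\gamma^2$. Hence the integrand of $D_n(F_{n+1})$ is at least $\kappa\gamma^2$ times the mean of $f$ over the segment. The other runs contribute nonnegative amounts. Passing from means over segments to means over runs, we obtain
$$D_n(F_{n+1})\ge\kappa\gamma^2\int_{K_n}f(x)\,\mu\{v:\text{the run of }x\text{ is lateral}\}\,dx-Cy/r_n.$$
Let $E$ be the set of $x\in K_n$ with $f(x)>0$ for which this $\mu$-measure is less than $\gamma/(2d)$. To prove (3.3), it is enough to show that $|E|\le Cy^{1+1/d}/\delta_k$.

Let $x\in E$. With probability at least $\gamma/2$, the samples $v_1,\dots,v_d$ satisfy (3.1) and none of the $d$ runs of $x$ is lateral. Each of these segments then extends a distance at least $\gamma$ from $x$. Since $f(x)>0$, all points of $K_n$ within $c\delta_k$ of $x$ belong to $H$. So each progression $x+\mathbb Zv_i/r_n$ has at least $c'\delta_kr_n$ points in $H$.

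For fixed $v_1,\dots,v_d$ with $|\det|\ge\gamma$, let $E'$ be the set of points of $H$ with this last property. Then $\pi_{v_i}(r_nE')\le Cny/(\delta_kr_n)$ for each $i$. Lemma 2.3, applied to $r_nE'\subseteq r_nH$, yields $|E'|\le Cy^{1+1/d}/\delta_k$. Averaging over the samples gives the same bound for $|E|$, and (3.3) follows.

*Step 2: the iteration.* Let $\Omega_k$ be the event that $\rho_n\le\rho$ and $y_k(n)\le\eta_k$ for all $n\in[M,M']$. Work on $\{\rho_M\le\rho\}$, and stop $Z$ when one of these conditions first fails.

The stopped process is nonnegative and starts from $Z_M=0$. By (3.2) and (3.3), its total drift is at most $C\eta_k^{1+1/d}/\delta_k$. The maximal inequality gives
$$\mathbb P(\Omega_k\setminus\Omega_{k+1})\le\frac{C\eta_k^{1+1/d}}{\delta_k^4\,\eta_{k+1}}=C\delta_k^{-4}\eta_k^{1/(2d)}.$$
The sum of these bounds tends to $0$ with $\eta$, uniformly in $M$.

At the last index, $\Omega_k$ forces $H_k(M')$ to be empty, and hence $\sup_{K_{M'}}N\le\beta+2\varepsilon$. On $\Omega$, the event $\Omega_0$ holds for all large $M$. Therefore
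$$\mathbb P\Big(\Omega\cap\big\{\sup\nolimits_{K_{2^j}}N>\beta+2\varepsilon\big\}\Big)\to0\qquad\text{as }j\to\infty.$$
Fatou's lemma and Corollary 3.3 complete the proof, since $\varepsilon$ is arbitrary. $\square$

## 4 Proof of Theorems 1.1 and 1.2

### 4.1 Convergence in volume

Let $F\in C^2$, and stop the process when $\rho_n$ exceeds a constant. By (2.1), the increments of $\Phi_n(F)$ are $O(1/n)$, so its martingale part converges. The errors in Lemma 2.1 contribute $O(n^{-1-1/d})$ at each step. Since $\sup_n\rho_n<\infty$, it follows that
$$\Phi_n(F)+\sum_{j<n}\frac{D_j(F)}{j+1}\quad\text{converges almost surely.}\tag{4.1}$$
Taking $F=|x|^2$ gives $\sum_nS_n/n<\infty$. By Lemma 2.2, $\Phi_n(F)$ then converges for each smooth, compactly supported, $G$-invariant $F$.

Since $\sum_nS_n/n<\infty$, we can choose times $n'\ge n$ with $n'/n\to1$ and $S_{n'}\to0$. We have $K_n\subseteq(r_{n'}/r_n)K_{n'}$, and these two sets have volumes $1$ and $n'/n$. So $K_n$ converges along every subsequence along which $K_{n'}$ does, to the same limit. By Lemma 2.4, the sequence $(K_n)$ is precompact and its limit points belong to $\mathcal K$.

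Any two limit points are $G$-invariant. They give the same integrals to the $G$-averages of a countable dense family of test functions, so they coincide. Thus $K_n$ converges almost surely to a bounded set $K\in\mathcal K$.

It remains to choose an open version of $K$. The set $K^1$ of its density points is mapped into itself by every $T_{v,t}$. Take a basis $v_1,\dots,v_d$ in $V$, and a point $x\in K^1$ with $x\cdot v_i\ne0$ for all $i$. The map
$$(t_1,\dots,t_d)\mapsto T_{v_1,t_1}\cdots T_{v_d,t_d}x$$
is a local diffeomorphism at $(1,\dots,1)$. So the interior of $K^1$ has positive lower density at $x$. By Lebesgue's density theorem, this interior has full measure in $K^1$. From now on $K$ denotes this interior.

### 4.2 The law of the limit

Fix $L\in\mathcal K$ and $\varepsilon>0$. Choose $\varphi$ as in Lemma 2.2 with $\|\mathbf 1_L-\mathbf 1_L*\varphi\|_1\le\varepsilon$, and put $F=1-\mathbf 1_L*\varphi$. For every set $E$ of volume one,
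$$\Big|\int_EF-\tfrac12|E\triangle L|\Big|\le\varepsilon.$$

Choose a connected finite union $L'$ of open boxes, containing $0$, with $|L'|=1$ and $|L'\triangle L|\le\varepsilon$. For large $R$ the set $RL'\cap\mathbb Z^d$ is connected. By (A2), it is contained in a set $\Gamma$ that lies within bounded distance of it and is connected by steps in $W$.

Let $M=\#\Gamma=R^d+O(R^{d-1})$. Then $\mathbb P(A_M=\Gamma)>0$, because each site of $\Gamma$ can be added in one step from an earlier one. On this event, for large $R$, we have $\Phi_M(F)\le2\varepsilon$, and $\rho_M$ is bounded by a constant $\rho$ independent of $R$.

Condition on this event. By Corollary 3.3, $\sup_{n\ge M}\rho_n\le2\rho$ with probability at least $1-2/M$. As long as this bound holds, the martingale part of $\Phi_n(F)-\Phi_M(F)$ has variance $O(1/M)$, and the errors sum to $O(M^{-1/d})$. Since $D_n(F)\ge0$, we get $\int_KF\le3\varepsilon$ with positive probability. Then $|K\triangle L|\le8\varepsilon$. This proves that the support is $\mathcal K$.

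If $G$ is transitive, every element of $\mathcal K$ is radial. A radial set whose sections are centred intervals is a ball.

If $G$ is not transitive, take a smooth nonconstant $G$-invariant function $h$ on the sphere, and put $g(x)=|x|^2h(x/|x|)$. Then $\nabla g$ is Lipschitz and $g$ is even on lines parallel to $v\in V$, so $|\partial_\theta g|\le C|x\cdot\theta|$. For small $\eta>0$, the sublevel set of $|x|^2+\eta g$ of volume one therefore belongs to $\mathcal K$. It is not a ball, so $\mathcal K$ has more than one element.

### 4.3 Inner bound

Apply Lemma 3.1 and the Borel–Cantelli lemma to all rational $z,R,\varepsilon$. Suppose that $B(z,2R)\subseteq K$, so that $|B(z,2R)\setminus K_M|\to0$. Given a large $n$, take $M=\lfloor n/(1+\varepsilon)\rfloor$. If $\varepsilon$ is small enough in terms of $z$ and $R$, then
$$r_nB(z,R/2)\subseteq r_MB(z,R)\subseteq\hat A_n.$$
Finitely many such balls $B(z,R/2)$ cover any compact subset of $K$. This completes the proof of Theorem 1.1. $\square$

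### 4.4 Outer bound

To prove Theorem 1.2, it remains to show that the sets $K_n$ do not accumulate outside $\overline K$.

Suppose first that $V$ is not contained in two hyperplanes. Then every $x\neq0$ is transversal. Take a countable family of admissible functions that is dense among them for locally uniform convergence. Add $\kappa|x|^2$ to each, for all rational $\kappa>0$. Almost surely, Proposition 3.4 holds for all the resulting functions $N$, all rational $\beta>N(0)$ and all integers $\rho$.

Fix a realization, an integer $\rho>\sup_n\rho_n$, and $\varepsilon>0$. Choose $\varphi$ as in Lemma 2.2, supported in $B(\varepsilon)$. The admissible function $1-\mathbf 1_K*\varphi$ equals $1$ outside $\overline K+B(\varepsilon)$, and its maximum on $\overline K$ is less than $1$. So some $N$ in our family and some rational $\beta$ satisfy
$$N(0)\le\max_{\overline K}N<\beta<\inf\{N(x):x\in B(\rho),\ x\notin\overline K+B(\varepsilon)\}.$$
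Proposition 3.4 gives $K_n\subseteq\overline K+B(\varepsilon)$ for all large $n$, as required.

Now let $\mu$ be uniform on $\{\pm e_i\}$, in any dimension. The set $\overline K$ is stable under shrinking or reflecting coordinates. Let $z\notin\overline K$ have positive rational coordinates. For some $\lambda<1$, the set $\{x:|x_i|\ge\lambda z_i\text{ for all }i\}$ misses $\overline K$, and it consists of transversal points. It contains $\{N\ge-2d\}$ for
$$N(x)=-\sum_i\Big(\frac{z_i^2+t}{x_i^2+t}\Big)^p,$$
provided that the integer $p$ is large and the rational $t>0$ is small. By Proposition 3.4, $K_n$ eventually misses $\{x:|x_i|\ge z_i\text{ for all }i\}$, on which $N\ge-d$. Hence any accumulation point outside $\overline K$ lies on a coordinate hyperplane.

Finally let $d=2$, and put $\omega=\sup_K|x_1|$. By symmetry between the axes, it suffices to prove that $\limsup_n\sup_{K_n}|x_1|\le\omega$. Let $U_n$ be the largest number of occupied sites in a row.

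**Lemma 4.1.** *Almost surely, $\limsup_nU_n/\sqrt n\le2\omega$.*

*Proof.* Condition on $\mathcal F_M$ with $\rho_M\le\rho$, and let $j_0$ be a fullest row. For $q\in(0,1)$ define a probability distribution on $\mathbb Z$ by
$$g(0)=1-q,\qquad g(j)=\tfrac12(1-q^2)q^{2|j|-1}\quad(j\ne0).$$
Let $g_n$ correspond to $q^2/(1-q^2)=\sqrt n/M$. Differentiation in $\log n$ is then the operator $\partial=\frac14q(1-q^2)\partial_q$, and $\sum_j(|\partial g|+|\partial^2g|)\le C$.

For half-integers $t$, put $\chi(t)=\frac12(1-q^2)q^{2|t|}$. Then $\chi(t)\le g(t\pm\frac12)$, and a direct computation gives
$$(j+\tfrac12)\chi(j+\tfrac12)-(j-\tfrac12)\chi(j-\tfrac12)=-2\partial g(j).$$
Consider a vertical run with half-integer endpoints $a<b$, measured from row $j_0$. As $\chi$ decreases in $|t|$, identity (2.2) gives
$$(b-a)\,\frac{g(a-\frac12)+g(b+\frac12)}2\ge b\chi(b)-a\chi(a)=-2\sum_{a<j<b}\partial g(j).$$

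Let $Z_n=\sum_{x\in A_n}g_n(x_2-j_0)$ and $Z'_n=\sum_{x\in A_n}\partial g_n(x_2-j_0)$. Up to errors $O(U_n/n^2)$, the expected increment of $Z_n$ has three parts. Horizontal pushes contribute $Z_n/(2n)$. Vertical pushes contribute at least $-Z_n'/n$. The change of weight contributes $Z'_n/n$.

Stop when $\rho_n>2\rho$. Then $Z_n/\sqrt n$ is bounded, and it is a submartingale up to errors of total size $O(1/M)$. If the process is never stopped, its limit is
$$\int_K\tfrac M2e^{-M|x_2|}\,dx\le2\omega.$$
Corollary 3.3 now gives
$$g_M(0)\,U_M/\sqrt M\le\mathbb E[\min(2\omega,C)\mid\mathcal F_M]+C/M.$$
Since $g_M(0)\to1$, the lemma follows from the martingale convergence theorem. $\square$

Fix rationals $\omega',\zeta>0$ and work on $\{\omega\le\omega'\}$. We repeat the proof of Proposition 3.4 with $N=x_1^2$ and $\beta=(\omega'+\zeta)^2$. We add to the events $\Omega_k$ the condition $U_n\le(2\omega'+\zeta)r_n$, which holds for all large $n$ by Lemma 4.1.

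Transversality and the constant $\kappa$ were used only to establish (3.3), which we now check directly. Under the added condition, a horizontal segment containing a point with $x_1>\omega'+\zeta$ lies in $\{x_1>-\omega'\}$. Its offset for $v=e_1$ is at least $\zeta/2$, and $\partial_1N\ge2\zeta$ wherever $f>0$ on it. So the integrand of $D_n$ is at least $\zeta^2$ times the mean of $f$ over the segment. The same holds on the left side, and (3.3) follows with $\sigma=\zeta^2/4$.

We conclude that $\limsup_n\sup_{K_n}|x_1|\le\omega'+\zeta$ on $\{\omega\le\omega'\}$. This proves Theorem 1.2. $\square$

## 5 Proof of Theorem 1.3

### 5.1 Convergence in volume

Let $\delta(x)$ be the $\|\cdot\|$-distance from $x$ to the nearest site outside $A_n$. For $t\ge0$,
$$\{x\in A_n:\delta(x)>t+C\}+Q+t\mathbb B\subseteq\hat A_n.$$
By the Brunn–Minkowski inequality, at most $(r_n-t)_+^d$ sites satisfy $\delta(x)>t+C$. Integrating in $t$ shows that the mean of $\delta$ over $A_n$ is at most $r_n/(d+1)+C$.

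Let $u_n$ be the mean of $\|x\|$ over $A_n$. The daughter of $x$ has norm at most $\|x\|+\delta(x)$. Hence
$$\mathbb E[u_{n+1}\mid\mathcal F_n]\le u_n+\frac{r_n/(d+1)+C}{n+1},\qquad\text{and so}\qquad\mathbb Eu_n\le\frac d{d+1}r_n+C\log n.$$
On the other hand, $\int_{\mathbb B}\|x\|\,dx=d/(d+1)$, and
$$\int_{K_n}\|x\|\,dx-\int_{\mathbb B}\|x\|\,dx=\int_{K_n\triangle\mathbb B}\big|\|x\|-1\big|\,dx\ge c\,|K_n\triangle\mathbb B|^2.$$
Thus $\mathbb E|K_n\triangle\mathbb B|^2\le Cr_n^{-1}\log n$.

Apply Markov's inequality and the Borel–Cantelli lemma at the times $j^{4d}$, and interpolate by monotonicity. Almost surely, for all large $n$,
$$\#\big(A_n\triangle(r_n\mathbb B\cap\mathbb Z^d)\big)\le C_1nr_n^{-1/4}.\tag{5.1}$$

### 5.2 Inner bound

Suppose that (5.1) holds at time $M$. Write $r=r_M$ and $\varepsilon=r^{-1/(8d)}$.

Assume that at some time between $M$ and $2M$ a site $y\in(1-2\varepsilon)r\mathbb B$ is vacant. By (5.1), at least $c\varepsilon^dM$ sites within distance $\varepsilon r$ of $y$ are occupied. The daughter of any of them lands in $r\mathbb B$. So the next step fills a site of $r\mathbb B$ with conditional probability at least $c'\varepsilon^d$.

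There are at most $C_1Mr^{-1/4}$ such sites to fill, whereas $\varepsilon^{d+1}\ge r^{-3/16}$. By Chernoff's inequality, every site of $(1-2\varepsilon)r\mathbb B$ is occupied after $\lfloor\varepsilon M\rfloor$ steps, except with probability at most $M^{-2}$. The Borel–Cantelli lemma gives the inner bound.

### 5.3 Outer bound

We use the genealogical argument of [1, Section 3.2]: each generation moves only a short distance outwards, and there are few generations.

Suppose that (5.1) holds at time $n$. Let $s=Cr_n^{1-1/(4d)}$, with $C$ so large that every open $\|\cdot\|$-ball of radius $s$ contains more than $C_1nr_n^{-1/4}$ sites.

Given a site $x$, move radially outwards from it to the point of norm $\max(\|x\|,r_n)+s$. The open ball of radius $s$ around this point misses $r_n\mathbb B$, so it contains a site that is still vacant at time $n$. Any daughter $y$ of $x$ born by time $n$ is therefore within $(r_n-\|x\|)_++2s$ of $x$, and
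$$\|y\|\le\max(\|x\|,r_n)+2s.$$
By induction, a site of generation $h$ in $A_n$ has norm at most $r_n+2sh$.

Each new site chooses its mother uniformly among the earlier ones. The expected number of sites of generation $h$ in $A_n$ is thus at most $(1+\log n)^h/h!$. For $h=\lceil10\log n\rceil$ and large $n$, this is less than $n^{-2}$. Almost surely, then, $A_n\subseteq(r_n+Cs\log n)\mathbb B$ for all large $n$, which implies the outer bound. $\square$
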